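\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\dmin}{\delta_{\min}}

\begin{document}

\title{The Khovanov width of twist families of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a link along an unknotted circle produces an infinite family of links. We determine the rate at which the Khovanov width grows in every such family. Over $\Z/2$ the rate is $\lfloor(\nu-1)^2/4\rfloor$, where $\nu$ is the top grading of annular Khovanov homology. The width is bounded if and only if the circle has wrapping number $m\leq 2$. For $m\geq 3$ there is a bound that does not depend on the link: at most $2w+m^3$ members of the family have Khovanov width at most $w$. The last two statements also hold for odd Khovanov width and for Turaev genus.
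\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology $Kh(L)$ of a link $L\subset S^3$ carries a homological grading $h$ and a quantum grading $q$ \cite{kho}. Put $\delta=q-2h$. If $\dmin$ and $\dmax$ are the extreme $\delta$-gradings in which $Kh(L)$ is nonzero, then the {\it Khovanov width} is
$$w_{Kh}(L)=\tfrac12(\dmax-\dmin)+1.$$
We write $w_{Kh}(L;\F)$ for the width with coefficients in $\F=\Z/2$.

Let $B$ be an unknot disjoint from $L$, and let $L_k$ be the result of $k$ right-handed full twists along a disk bounded by $B$. The links $L_k$, $k\in\Z$, form a {\it twist family}. Its {\it wrapping number} $m$ is the least number of points in which such a disk meets $L$. Lowrance \cite{low} proved that twisting two strands preserves the width under a nondegeneracy condition. He also proved that the width of a closed $3$-braid is, up to a small constant, its number of full twists. We treat all links and all wrapping numbers. Set
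$$\rho(i)=\left\lfloor (i-1)^2/4\right\rfloor,$$
and let $\nu\leq m$ be the top annular grading of the annular Khovanov homology over $\F$ of $L$ in the complement of $B$. Our results are as follows.

\begin{itemize}
\item A twist family has bounded Khovanov width if and only if $m\leq 2$. If $m\geq3$, then for every $w\geq0$ there are at most $2w+m^3$ values of $k$ with $w_{Kh}(L_k)\leq w$. The same is true of odd Khovanov width and of Turaev genus (Theorem \ref{converse}).
\item There are integers $w_\pm$ such that $w_{Kh}(L_k;\F)=\rho(\nu)|k|+w_\pm$ whenever $\pm k$ is large (Theorem \ref{main}). This follows from a piecewise linear formula for the width that holds for all but at most $m$ values of $k$ (Theorem \ref{trop}).
\item Adding $k$ full twists to an alternating $m$-braid with connected diagram gives a link of width $\rho(m)|k|$, up to an error that depends only on $m$ (Theorem \ref{braids}).
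\item If $m\leq5$, then the Khovanov width, the odd Khovanov width and the Turaev genus of $L_k$ all equal $\rho(m)|k|+O(1)$ (Corollary \ref{five}).
\end{itemize}

Twisting on two strands was also studied by Watson \cite{wat}. For more strands, earlier work on the width has concentrated on torus links and positive braids. Sto\v{s}i\'c \cite{stos} showed that $T(2n,2kn)$ has width at least $\rho(2n)k+2$. Jin, Lowrance, Polston and Zheng \cite{jlpz} found the rate $\rho(p)$ for the knot Floer width of $T(p,pk\pm1)$, and Baader, Feller, Lewark and Zentner \cite{bflz} gave upper bounds for positive braids. In general twist families, Tagami \cite{tag} studied the maximal homological degree, and Azarpendar \cite{aza} proved that knot Floer width is eventually linear. The Rasmussen invariant is eventually linear too \cite{ren}, but its slope sees only the linking number of $L$ with $B$. Our results make no assumption on the linking number.

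The proofs borrow several ideas. Eigenmaps of the full twist were introduced by Elias and Hogancamp \cite{eh}; see also Rozansky \cite{roz} and Cooper and Hogancamp \cite{ch}. We obtain the eigenmaps from a computation of Ren \cite{ren}. Section \ref{largest} uses cabling as a functor on the annular category, as in \cite{glw,gow}. Section \ref{smallest} is a characteristic two version, for links, of Ballinger's argument with the $E(-1)$ spectral sequence \cite{bal}.

Section \ref{background} fixes conventions. Section \ref{twisted} proves the piecewise linear formula, and Section \ref{slopes} identifies its largest and smallest slopes. The growth rate is computed in Section \ref{growth}. Section \ref{apps} contains the applications to Turaev genus and odd Khovanov homology.

\section{Khovanov homology background}
\label{background}

We use Bar-Natan's complexes of crossingless tangles and dotted cobordisms \cite{bn}, and we denote a tangle diagram and its complex by the same letter. Juxtaposition means stacking, $1_n$ is the trivial $n$-braid, and $\cl$ is closure. A circle contributes $\mathcal A=\Z[x]/(x^2)$, with $1$ and $x$ in degrees $1$ and $-1$.

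Our diagrams are unoriented. The $0$- and $1$-resolutions of a crossing are placed in bidegrees $(h,q)=(-\frac12,-\frac12)$ and $(\frac12,\frac12)$. The complex is then an invariant of framed isotopy, and a positive curl shifts it by $(-\frac12,-\frac32)$. For a link diagram $D$ we measure $\dmax(D)$ and $\dmin(D)$ in this normalization, which does not affect the width. Over a field, taking the mirror image negates $\delta$.

Suppose $D$ is connected and has $c$ crossings, with $s_0$ and $s_1$ circles in its all-$0$ and all-$1$ resolutions. The spanning tree model \cite{ck,weh} gives, for any coefficients,
\begin{equation}
\label{tree}
-\tfrac c2+s_1-2\leq\dmin(D)\leq\dmax(D)\leq\tfrac c2-s_0+2.
\end{equation}
The outer terms differ by $2g+2$, where $g=(2+c-s_0-s_1)/2$ is the genus of the Turaev surface of $D$. The Turaev genus $g_T(L)$ is the least such genus over connected diagrams. The bound $w\leq g_T(L)+2$ also holds for odd Khovanov width \cite{low}. Odd and even Khovanov homology agree over $\F$ \cite{ors}, so the universal coefficient theorem gives
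\begin{equation}
\label{compare}
w_{Kh}(L;\F)-1\ \leq\ w_{Kh}(L),\ w_{Kh_{\text{odd}}}(L)\ \leq\ g_T(L)+2.
\end{equation}

Let $\theta_n$ be the right-handed full twist on $n$ strands with a positive curl added to each strand. It is framed isotopic to the blackboard $n$-cable of a positive curl. Let $\lambda_i$ be the grading shift by $(-i^2/2,\,-i(i+2)/2)$. It shifts $\delta$ by
$$c_i=i(i-2)/2.$$
The {\it through-degree} of a crossingless tangle is the number of arcs joining its top to its bottom. By the cube of resolutions, $\theta_i$ is equivalent to a complex that has $\lambda_i1_i$ in its lowest homological degree and whose other terms have through-degree less than $i$. Labelling each circle of $\cl(\lambda_i1_i)$ by $x$ gives a class $\psi_i\in Kh(\cl\theta_i)$.

For $0\leq i\leq n$ with $i\equiv n \pmod 2$, let $K(n,i)$ be the part of $Kh(\cl\theta_n)$ in bidegree $(-i^2/2,\,-i(i+2)/2-n)$. The next result is \cite[Theorem 2.1 and Corollary 2.2]{ren}, in our normalization.

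\begin{theorem}[Ren]
\label{renthm}
Each $K(n,i)$ is infinite cyclic, and $\psi_i$ generates $K(i,i)$. For $i\leq n-2$, adding a split circle labelled $x$ and applying the saddle from $T(n-2,n-2)\sqcup\text{unknot}$ to $T(n,n)$ induces an isomorphism $K(n-2,i)\to K(n,i)$.
\end{theorem}

This saddle creates two adjacent strands. Their position does not matter, because braids act on $T(n,n)$ by isotopies and cobordism maps are well defined up to sign \cite{jac,bn}.

Now fix a twist family of wrapping number $m\geq1$. Write $L=\cl(T)$ for a connected diagram $T$ of an $(m,m)$-tangle, so that $D_k=\cl(\theta_m^kT)$ is a diagram of $L_k$. Let $\epsilon\in\{1,2\}$ have the parity of $m$. For $i\equiv m\pmod 2$ we have
\begin{equation}
\label{cs}
c_i-c_\epsilon=2\rho(i),\qquad c_i-c_{i-2}=2i-4.
\end{equation}
The diagram $D_0$ lies in an annulus $A$ around $B$. Applying the annular TQFT to its complex gives the annular Khovanov homology $AKh(L)$ \cite{aps,rob}. This functor assigns to an essential circle one generator in each annular grading $\pm1$, and a dot on such a circle acts by zero. The number $\nu$ is the top annular grading of $AKh(L;\F)$. For a closed $m$-braid, $\nu=m$.

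\section{Twisted links}
\label{twisted}

In this section the coefficients are $\Z$ or any field. All indices $i$ have the parity of $m$.

\subsection{Eigenmaps of the full twist}

Let $\mathcal K_i$ be the class of bounded complexes of $(m,m)$-tangles that are equivalent to a complex with all terms of through-degree at most $i$. It is closed under cones, and its members are contractible if $i<0$.

\begin{lemma}
\label{eigen}
For $0\leq i\leq m$ there is a chain map $\alpha_i:\theta_m\to\lambda_i1_m$ such that $\operatorname{Cone}(\alpha_i)X\in\mathcal K_{i-2}$ for every $X\in\mathcal K_i$.
\end{lemma}
\begin{proof}
We may work over $\Z$. Let $\operatorname{tr}:\mathcal A^{\otimes m}\to\Z$ be the coefficient of $x^{\otimes m}$. By duality, $\alpha\mapsto\operatorname{tr}\circ\cl(\alpha)$ identifies chain maps $\theta_m\to\lambda_i1_m$ with cocycles on the complex of $\cl\theta_m$ in the bidegree of $K(m,i)$. Choose $\alpha_i$ so that its cocycle takes the value $1$ on a generator of $K(m,i)$.

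Let $a$ be a crossingless tangle from $i$ points to $m$ points that consists of $i$ through strands and $r=(m-i)/2$ cups. Let $\bar a$ be its reflection. A framed isotopy gives $a\theta_i\simeq\theta_ma$, and composing with $\alpha_i$ gives a map $f:a\theta_i\to\lambda_ia$. The only component of $f$ is a degree zero endomorphism of $\lambda_ia$, so it is $N$ times the identity for an integer $N$.

Consider the composite
$$Kh(\cl\theta_i)\to Kh(\cl(a\theta_i\bar a))\cong Kh(\cl(\theta_ma\bar a))\to Kh(\cl\theta_m).$$
The first map labels the $r$ split circles by $x$, and the last is induced by the $r$ saddles from $a\bar a$ to $1_m$. This is a composite of $r$ maps as in Theorem \ref{renthm}, so it sends $\psi_i$ to a generator $z$ of $K(m,i)$. Evaluate the cocycle on $z$. Since $\alpha_i$ commutes with the saddles, we may apply it first. This gives $Nx^{\otimes(i+r)}$ on $\cl(a\bar a)$. The saddles are then $r$ splittings, which give $Nx^{\otimes m}$. Hence $N=\pm1$.

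Therefore $\operatorname{Cone}(\alpha_i)a\simeq\operatorname{Cone}(f)$ is equivalent to a complex with through-degree less than $i$. Every crossingless tangle of through-degree $i$ factors through some such $a$. For tangles of smaller through-degree the conclusion is automatic. The lemma follows by taking cones.
\end{proof}

Complete $\alpha_i$ to an exact triangle $C_i\to\theta_m\to\lambda_i1_m$. Set $X_m=1_m$ and $X_{i-2}=C_iX_i$, so that $X_i\in\mathcal K_i$. Let $H_i(k)$ be the homology of $\cl(\theta_m^kX_iT)$. Then $H_m(k)=Kh(D_k)$, and $H_i(k)=0$ for $i<0$. There are long exact sequences
\begin{equation}
\label{les}
\cdots\to H_{i-2}(k)\to H_i(k+1)\to\lambda_iH_i(k)\to H_{i-2}(k)\to\cdots,
\end{equation}
in which the connecting map raises $h$ by $1$ and lowers $\delta$ by $2$. All $\delta$-gradings in \eqref{les} are congruent modulo $2$.

\subsection{The extreme diagonals}

The following lemma describes the extreme gradings in a sequence of the form \eqref{les}.

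\begin{lemma}
\label{seq}
Let $\Gamma$ be a totally ordered abelian group and $\gamma>0$ an element. Suppose $u,s:\Z\to\Gamma\cup\{-\infty\}$ satisfy, for all $k$,
\begin{align}
u(k+1)&\leq\max\{u(k),\,s(k)\},\label{i1}\\
u(k)&\leq\max\{u(k+1),\,s(k)+\gamma\},\label{i2}\\
s(k)&\leq\max\{u(k+1),\,u(k)-\gamma\}.\label{i3}
\end{align}
\begin{enumerate}
\item Suppose $s\leq S$, where either $S\equiv-\infty$, or $S$ is finite and $S(k+1)<S(k)-\gamma$ for all $k$. Then there is $a\in\Gamma\cup\{-\infty\}$ such that $u(k)\leq\max\{a,S(k)+\gamma\}$. Equality holds if $a>S(k)+\gamma$. It also holds whenever $s(k)=S(k)$, with at most one exception.
\item Suppose $s$ is constant, $\gamma=2$, and the finite values of $u$ and $s$ lie in one coset of $2\Z\subset\mathbb Q$. Then $u\leq U$, with equality for all but at most one $k$, where $U$ is either constant or nonincreasing with values $s+2$ and $s$.
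\end{enumerate}
\end{lemma}
\begin{proof}
If $s\equiv-\infty$, then \eqref{i1} and \eqref{i2} show that $u$ is constant. This settles the case $S\equiv-\infty$ in (1) and the case $s=-\infty$ in (2).

{\bf (1).} If $u(k)>S(k)+\gamma$ for some $k$, then \eqref{i1} and \eqref{i2} show that $u$ is constant from $k$ on. Let $a$ be this constant, or $-\infty$ if there is no such $k$. The upper bound follows. If $a>S(k)+\gamma$, then $u(k)=a$, by downward induction using \eqref{i1}. If $a<S(k)=s(k)$, then $u(k+1)\leq\max\{a,S(k+1)+\gamma\}<s(k)$, so \eqref{i3} gives $u(k)\geq S(k)+\gamma$. The remaining possibility, $a-\gamma\leq S(k)\leq a$, occurs for at most one $k$.

{\bf (2).} If some $u(k)$ exceeds $s+2$, then $u$ is constant by \eqref{i1} and \eqref{i2}. Otherwise \eqref{i1} shows that $u(k)=s+2$ implies $u(k-1)=s+2$. Put $U=s+2$ where $u=s+2$, and $U=s$ elsewhere. If $u(k-1)\leq s$, then \eqref{i1} and \eqref{i3} give $u(k)=s$. So only the first $k$ with $u(k)\leq s$ can be exceptional.
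\end{proof}

\begin{theorem}
\label{trop}
There are constants $a_i<+\infty$ and $b_i>-\infty$, possibly infinite, for $i=\epsilon,\epsilon+2,\dots,m$, and monotone functions $t^\pm:\Z\to\{0,2\}$, such that
\begin{align*}
U^+(k)&=\max\{a_\epsilon+c_\epsilon k+t^+(k),\ a_i+c_ik\ \ (i>\epsilon)\},\\
U^-(k)&=\min\{b_\epsilon+c_\epsilon k-t^-(k),\ b_i+c_ik\ \ (i>\epsilon)\}
\end{align*}
have the following properties.
\begin{enumerate}
\item For all $k$ we have $\dmax(D_k)\leq U^+(k)$ and $\dmin(D_k)\geq U^-(k)$. Each of these is an equality for all but at most $\lfloor m/2\rfloor$ values of $k$.
\item If $m\geq3$ and $a_m+c_mk$ exceeds the other terms of $U^+(k)$, then $\dmax(D_k)=U^+(k)$.
\item If $m\geq3$ and $a_\epsilon$ is finite, then $b_\epsilon$ is finite and $b_\epsilon-a_\epsilon\leq m^3/12+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first choose an order on the gradings. If $m$ is even, put $\deg=\delta$ and $\gamma=2$. If $m$ is odd, put $\deg=(\delta,-h)\in\mathbb Q^2$, ordered lexicographically, and $\gamma=(2,1)$. In both cases the connecting map in \eqref{les} lowers $\deg$ by $\gamma$. Let $\ell_i$ be the degree of $\lambda_i$. For $i\geq\epsilon+2$, equation \eqref{cs} and the inequality $(2i-4,2i-2)>(2,1)$ give
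\begin{equation}
\label{gap}
\ell_i-\ell_{i-2}>\gamma.
\end{equation}

Let $u_i(k)$ be the largest degree in $H_i(k)$. By exactness of \eqref{les}, the functions $u(k)=u_i(k)-k\ell_i$ and $s(k)=u_{i-2}(k)-(k+1)\ell_i$ satisfy \eqref{i1}--\eqref{i3}. We construct functions $U_i\geq u_i$ that satisfy $U_i(k+1)\leq U_i(k)+\ell_i$ and agree with $u_i$ outside a set of at most $\lfloor i/2\rfloor$ integers.

If $m$ is odd, then $H_1(k+1)\cong\lambda_1H_1(k)$, and we take $U_1=u_1$. If $m$ is even, then $H_0(k)$ is independent of $k$ and $\ell_2=0$, so Lemma \ref{seq}(2) provides $U_2$. For $i\geq\epsilon+2$, inequality \eqref{gap} allows us to apply Lemma \ref{seq}(1) with $S(k)=U_{i-2}(k)-(k+1)\ell_i$. It gives
\begin{equation}
\label{up}
U_i(k)=\max\{a+k\ell_i,\ U_{i-2}(k)+\gamma-\ell_i\}
\end{equation}
for some $a$, with at most one new exceptional value. The $\delta$-coordinate of $U_m$ is the required $U^+$. Statement (2) is the case $a>S(k)+\gamma$ of the last step.

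Now let $v_i(k)$ be the smallest degree in $H_i(k)$. Exactness shows that
$$u(k)=-v_i(-k)-k\ell_i\quad\text{and}\quad s(k)=-v_{i-2}(-k-1)-k\ell_i-\gamma$$
also satisfy \eqref{i1}--\eqref{i3}. The same induction gives functions $V_i\leq v_i$, with the same bound on the number of exceptions, and
\begin{equation}
\label{down}
V_i(k)=\min\{b+k\ell_i,\ V_{i-2}(k-1)\}.
\end{equation}
The $\delta$-coordinate of $V_m$ is $U^-$. This proves (1).

Finally, suppose $a_\epsilon$ is finite. Then $H_\epsilon(k)\neq0$ and $V_\epsilon(k)\leq U_\epsilon(k)$ for all but finitely many $k$. So $b_\epsilon$ is finite. The functions $t^\pm$ contribute at most $4$, and \eqref{up} and \eqref{down} give
$$b_\epsilon-a_\epsilon\leq4+\sum_{i=\epsilon+2,\dots,m}(c_i-c_\epsilon-2)\leq2+\sum_{i=\epsilon+2,\dots,m}\frac{(i-1)^2}{2}\leq2+\frac{m^3}{12}.\qedhere$$
\end{proof}

\begin{remark}
For $m=2$ the exceptional values arise from a tie in the long exact sequence. Ties of this kind are what the width-preserving condition of \cite{low} excludes. Exceptions do occur. For the trivial $3$-braid, the widths of $(3,3k)$ torus links recorded in \cite{low} give $U^+(k)=\max\{3-\frac k2,\frac{3k}2-1\}$, while $\dmax(D_1)=\frac12$.
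\end{remark}

\section{The largest and smallest slopes}
\label{slopes}

Theorem \ref{trop} does not say which of its constants are finite. In this section we determine the largest and smallest slopes that occur. The coefficients are $\F$ throughout.

\subsection{The largest slope}
\label{largest}

\begin{proposition}
\label{top}
Suppose $\nu\geq3$. Then $a_i=-\infty$ and $b_i=+\infty$ for $i>\nu$. The constants $a_\nu$ and $b_\nu$ are finite, and $b_\nu-a_\nu\leq2\nu$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the idempotent completion of Bar-Natan's category of curves in $A$ and dotted cobordisms in $A\times I$. Its morphism spaces are finite dimensional, so it is a Krull--Schmidt category. Let $Z_i$ consist of $i$ essential circles. By delooping, every object is a summand of a sum of shifts of the $Z_i$. By neck cutting, morphisms between the $Z_i$ are spanned by products of $S^1$ with dotted crossingless tangles. So $\operatorname{End}(Z_i)$ is spanned by the identity, dotted identities, and the ideal $J_i$ of maps that factor through fewer circles.

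Let $G_i$ be the part of the annular TQFT in annular grading $i$. Then $G_i(Z_i)=\F$ and $G_i(Z_r)=0$ for $r<i$, and $G_i$ kills dotted identities. Hence exactly one indecomposable summand $Y_i$ of $Z_i$ has $G_i(Y_i)\neq0$. The idempotents of the other summands have degree zero and are killed by $G_i$, so they lie in $J_i$. By induction, every indecomposable object is a shift of some $Y_i$, and the other summands of $Z_i$ are shifts of $Y_r$ with $r<i$. Since $\operatorname{End}(Y_i)$ is local, a homogeneous endomorphism $f$ of $Y_i$ is invertible if $G_i(f)\neq0$. Otherwise $f$ lies in $J_i$ or lowers $q$.

By Gaussian elimination, the complex of $D_0$ is equivalent in $\mathcal B$ to a complex $\mathcal M$ in which no component of the differential between indecomposable summands is invertible. If $i$ is the largest index for which $Y_i$ occurs in $\mathcal M$, then $G_i(\mathcal M)$ is nonzero and has zero differential. So this largest index is $\nu$. Let $d^-\leq d^+$ be the extreme $\delta$-shifts of the copies of $Y_\nu$ in $\mathcal M$. We claim that, for all large $k$,
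\begin{equation}
\label{claim}
c_\nu k+d^+-\nu\ \leq\ \dmax(D_k)\ \leq\ c_\nu k+d^+-\nu+2.
\end{equation}

Embed $A$ in $\mathbb R^3$ as a band with $k$ positive curls, placed away from the crossings of $D_0$. The image of $D_0$ is framed isotopic to $D_k$. For a curve $Z\subset A$, let $\Phi_k(Z)$ be the Khovanov homology of its image. Curves in $A$ and cobordisms in $A\times I$ can be oriented by checkerboard coloring, and the writhe of the image of $Z$ then depends only on $k$ and the parity of $m$. Cobordism maps over $\F$ are isotopy invariants \cite{jac,bn} and satisfy the local relations. Hence $\Phi_k$ is a functor from $\mathcal B$ to bigraded vector spaces.

Filter the Khovanov complex of the image of $D_0$ by the homological degree $p$ coming from the crossings of $D_0$. The resulting spectral sequence converges to $Kh(D_k)$, and its $E_2$ page is the homology of $\Phi_k(\mathcal M)$. The differential $d_r$ raises $p$ by $r$, lowers the internal homological degree by $r-1$, and lowers the total $\delta$-grading by $2$.

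For $i\geq1$, the image of $Z_i$ is a connected diagram with $i^2k$ crossings and $i+ik$ circles in its all-$0$ resolution. By \eqref{tree}, $\Phi_k(Z_i)$ is supported where
\begin{equation}
\label{support}
h\geq-i^2k/2\quad\text{and}\quad\delta\leq c_ik-i+2,
\end{equation}
and this also holds for $i=0$. Since $c_i<c_\nu$ for $i<\nu$, the upper bound in \eqref{claim} follows for large $k$.

Let $\xi\in\Phi_k(Z_\nu)$ be the all-$0$ resolution with every circle labelled $x$. It is a nonzero class, because each crossing joins two different circles. It lies in degree $h_0=-\nu^2k/2$, has the least $q$-grading in that degree, and has $\delta=c_\nu k-\nu$. By \eqref{support}, $\Phi_k(Y_i)$ vanishes in degree $h_0$ for $i<\nu$. So $\xi$ lies in $\Phi_k(Y_\nu)$ and is killed by $J_\nu$.

Among the copies of $Y_\nu$ in $\mathcal M$ with shift $d^+$, choose one with $p$ least, and place $\xi$ in it. Then $d_1\xi=0$, because $\xi$ is killed by the noninvertible endomorphisms of $Y_\nu$ and by all maps to $Y_i$ with $i<\nu$. For $r\geq2$ we have $d_r\xi=0$, since nothing has internal degree below $h_0$. A class that hits $\xi$ would have smaller $p$ and total grading $\delta=c_\nu k+d^+-\nu+2$. Copies of $Y_\nu$ with smaller $p$ have shift less than $d^+$, so by \eqref{support} they contain no such class. For large $k$, neither do the copies of $Y_i$ with $i<\nu$. Thus $\xi$ survives, which proves \eqref{claim}.

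Comparing \eqref{claim} with Theorem \ref{trop} gives $a_i=-\infty$ for $i>\nu$ and $a_\nu\geq d^+-\nu$. Passing to the mirror image dualizes $\mathcal M$ and replaces $k$ by $-k$. This gives $b_i=+\infty$ for $i>\nu$ and $b_\nu\leq d^-+\nu$.
\end{proof}

\subsection{The smallest slope}
\label{smallest}

Long exact sequences give no lower bound on Khovanov homology after a saddle move. The next proposition does, and it allows nonorientable saddles. It follows the method of Ballinger \cite{bal}.

\begin{proposition}
\label{saddle}
Suppose the diagrams $D$ and $D'$ differ by saddle moves in $n$ disjoint disks, and $D'$ is a knot diagram. Then
$$\dmax(D)\geq\dmin(D')-3n\quad\text{and}\quad\dmin(D)\leq\dmax(D')+3n.$$
\end{proposition}
\begin{proof}
By taking mirror images it suffices to prove the first inequality. Assume $n\geq1$. Call the $n$ disks {\it sites}. The sites and the crossings are the vertices of a $4$-valent graph. Let $R$ be the polynomial ring over $\F$ with one variable of degree $-2$ for each edge. For a linear form $f$ and a quadratic form $g$, let $[f,g]$ be the free $R$-module on generators $e_0,e_1$ of degrees $0,1$, with $de_1=fe_0$ and $de_0=ge_1$. Then $d$ has degree $-3$ and $d^2=fg$.

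At a vertex with edge variables $x_1,\dots,x_4$, put $\sigma=x_1+x_2+x_3+x_4$ and
$$u=x_1+x_2,\qquad v=x_1+x_3,\qquad y=x_1+x_4.$$
The forms $u,v,y$ correspond to the three ways of pairing the four edges. We have $\sum x_j^3=\sigma Q+uvy$ for a quadratic form $Q$. Define $N_u=[\sigma,Q]\otimes[u,vy]$, and define $N_v$ and $N_y$ symmetrically. A change of basis gives
\begin{equation}
\label{arcs}
N_u\cong[x_1+x_2,\ x_1^2+x_1x_2+x_2^2]\otimes[x_3+x_4,\ x_3^2+x_3x_4+x_4^2].
\end{equation}
Define $\phi_{uv}:N_u\to N_v$ on the second factor by $e_1\mapsto e_0$ and $e_0\mapsto ye_1$. It commutes with $d$, has degree $-1$, and satisfies $\phi_{vu}\phi_{uv}=y$. Form its cone, shifting the source by $1$ and the target by $-1$. Cancelling the component $e_1\mapsto e_0$ gives
\begin{equation}
\label{cone}
\operatorname{Cone}(\phi_{uv})\simeq N_y.
\end{equation}

A {\it filling} $P$ is a choice of one of the three pairings at each site. Both $D$ and $D'$ are fillings. Let $C(P)$ be the tensor product of the chosen factors $N$ at the sites and, at each crossing, the cone of the map $\phi$ from the $0$-resolution to the $1$-resolution. Each edge has two ends, so $d^2=0$. The complex $C(P)$ is filtered by the homological degree $h$ of the cube of crossings.

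Follow the pairings at the sites and go straight through the crossings. This divides the edges into circuits; say there are $\ell$ of them. Using \eqref{cone} and \eqref{arcs} and eliminating variables along each circuit, as in \cite{kr}, leaves one factor $[0,x^2]$ for each circuit. So the homology $H(P)$ of $C(P)$ is $(\mathcal A\otimes\F)^{\otimes\ell}$, and each edge variable acts as the variable of its circuit.

The three pairings at one vertex give $\ell$, $\ell$ and $\ell+1$ circuits, in some order. Count dimensions in the exact triangle of \eqref{cone}. The map $\phi$ is surjective on homology if it merges two circuits, and injective if it splits one. Being $R$-linear and homogeneous, it is then Khovanov's multiplication or comultiplication. So if $P$ is a planar diagram, the spectral sequence of the filtration has $E_2=Kh(P)$, and the grading of $C(P)$ is $q-3h$.

Let $\eta(P)$ be the largest $t$ such that $x^{\otimes\ell}\in H(P)$ is represented by a cycle supported in $h\geq t$. This class has degree $-\ell$. So if $P$ is planar, then
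\begin{equation}
\label{level}
Kh(P)\neq0\ \text{ in grading }\ \delta=\eta(P)-\ell.
\end{equation}
Let $P$ and $P'$ differ at one site, where their pairings are $u$ and $v$. We make two claims.
\begin{enumerate}
\item[(a)] If $P'$ has one more circuit than $P$, then $\eta(P')\geq\eta(P)$.
\item[(b)] If each has a single circuit, then $\eta(P')\geq\eta(P)-1$.
\end{enumerate}
Claim (a) holds because $\phi_{uv}$ is filtered and sends $x^{\otimes\ell}$ to $x^{\otimes(\ell+1)}$.

For (b), note that the sum of two variables on the same circuit is null-homotopic, by an $R$-linear homotopy that lowers $h$ by at most one. Indeed, at a site the forms $\sigma$ and $u$ are null-homotopic on $N_u$. At a crossing, $\sigma$ is null-homotopic, and so is the form of the straight pairing, by means of the reverse map $\phi$. Add these homotopies along the circuit. Let $H$ and $H'$ be such homotopies for $x_1+x_2$ on $C(P)$ and $C(P')$. Then
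$$f=\phi_{uv}H+H'\phi_{uv}:C(P)\to C(P')$$
is a chain map of degree zero that lowers $h$ by at most one. On the cone of $\phi_{uv}:C(P)\to C(P')$, the homotopy $H\oplus H'$ shows that multiplication by $x_1+x_2$ is homotopic to $f$. This cone computes the homology of the third filling, in which $x_1$ and $x_2$ lie on two different circuits. There $x_1+x_2$ acts with rank two. So $f$ is an isomorphism on homology, which proves (b).

If a filling has more than one circuit, then some site joins two different circuits, because $D'$ is a knot. Hence $D$, which has $\ell\leq n+1$ components, is obtained from a one-circuit filling $P$ by splittings as in (a). Next, any two one-circuit fillings are related by at most $2n$ moves as in (b); this is an argument of Kotzig \cite{kot}. At a site where they differ, exactly one of the two other pairings keeps a given filling connected. So either one filling can be changed to match the other there, or both can be changed to the third pairing. Thus $\eta(D)\geq\eta(P)\geq\eta(D')-2n$. By \eqref{level},
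$$\dmax(D)\geq\eta(D')-3n-1\geq\dmin(D')-3n.\qedhere$$
\end{proof}

\begin{corollary}
\label{bottom}
There is a knot diagram $D'$, obtained from $D_0$ by $n$ saddle moves, such that for all $k$
$$\dmax(D_k)\geq c_\epsilon k+\dmin(D')-3n\quad\text{and}\quad\dmin(D_k)\leq c_\epsilon k+\dmax(D')+3n.$$
If $T$ is a braid, one may take $n\leq2m$. The constant $a_\epsilon$ is always finite.
\end{corollary}
\begin{proof}
Use $\lfloor m/2\rfloor$ saddles to insert $a\bar a$ between $\theta_m^k$ and $T$, where $a$ consists of adjacent cups and at most one through strand. Since $T$ is connected, further saddles next to crossings of $T$ merge all the components into one. They can be chosen independently of $k$, because the full twist is a pure braid. For a braid, fewer than $m$ of them are needed. Call the result $D'_k$, and put $D'=D'_0$.

The twists slide off the cups of $a$, leaving $k$ curls on the through strand if there is one. So $Kh(D'_k)$ is $Kh(D')$ with $\delta$ shifted by $c_\epsilon k$. Now apply Proposition \ref{saddle}. If $a_\epsilon$ were $-\infty$, Theorem \ref{trop} would contradict the first inequality as $k\to-\infty$.
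\end{proof}

\subsection{The wrapping number}

Let $V=A\times I$ be the exterior of $B$. A {\it meridional surface} is a connected oriented surface $S\subset V$, transverse to $L$, whose boundary is a meridian of $V$. Xie and Zhang \cite{xz} bound the top annular grading from below by the minimum of $2g(S)+|S\cap L|$. That bound does not separate tori from twice-punctured disks, so we use the branched double cover instead.

\begin{proposition}
\label{wrap}
We have $\nu\geq\min_S\,(4g(S)+|S\cap L|)$, where $S$ ranges over meridional surfaces. In particular $\nu\geq3$ if $m\geq3$, and $\nu=m$ if $m\leq5$.
\end{proposition}
\begin{proof}
The second sentence follows from the first, since $\nu\leq m$ and $|S\cap L|\equiv m\pmod 2$.

Adding to $L$ a core circle near $\partial V$ raises $\nu$ by one and raises the minimum by at least one. So we may assume that $m$ is even and positive. Let $W$ be the double cover of $V$ branched over $L$, with sutures the preimage of $\partial A\times I$. The deck transformation $\tau$ exchanges the two boundary tori of $W$. Let $\omega\in H_2(W,\partial W)$ be the class of the preimage of a meridian disk.

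Grigsby and Wehrli \cite{gw}, extending Roberts \cite{rob}, construct a spectral sequence over $\F$ from $AKh$ of the mirror of $L$ to $SFH(W)$. It splits according to the annular grading, which up to a shift is twice the Alexander grading $\frac12\langle c_1,\omega\rangle$. So the Alexander gradings of $SFH(W)$ lie in an interval of length $\nu$.

Remove from $L$ all split pieces and connected summands that are contained in balls in $V$. This does not decrease the minimum, since they can be put back away from any given surface. It removes closed connected summands from $W$, so by the K\"unneth formula \cite{juh} it does not change the span of the Alexander grading. By the equivariant sphere theorem \cite{msy}, $W$ is now irreducible.

For an irreducible sutured manifold with toral boundary, the span of the Alexander grading equals the sutured Thurston norm \cite{fjr}. Hence $\omega$ is represented by an incompressible surface $F$ with no sphere components, with one boundary curve on each torus, and with
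$$2-\chi(F)\leq\nu.$$
Choose $F$ transverse to $\tau F$, with $\partial F\cap\tau\partial F=\emptyset$, and with the fewest circles in $F\cap\tau F$.

No circle of intersection bounds a disk in either surface. Otherwise an innermost disk $E\subset\tau F$ and the disk $E'\subset F$ with the same boundary cobound a ball. If $\tau$ does not preserve $\partial E$, replace $E'$ by a push-off of $E$. If it does, then $\tau$ rotates the ball and exchanges $E$ and $E'$, and we push $E'$ just past the equatorial disk. Either change reduces the number of circles.

The oriented double curve sum $G$ of $F$ and $\tau F$ is therefore a $\tau$-invariant oriented surface with no sphere components and $\chi(G)=2\chi(F)$. The boundary of $G/\tau$ consists of two coherently oriented meridians. A connected surface cannot represent twice a generator of $H_2(V,\partial V)$, so they bound separate components $S_1$ and $S_2$. The preimage of $S_j$ has Euler characteristic $2-4g(S_j)-|S_j\cap L|$, and the closed components of $G$ have $\chi\leq0$. So $4g(S_j)+|S_j\cap L|\leq2-\chi(F)\leq\nu$ for some $j$.
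\end{proof}

\section{The growth of Khovanov width}
\label{growth}

\subsection{Arbitrary twist families}

We now combine the results of Sections \ref{twisted} and \ref{slopes}.

\begin{theorem}
\label{main}
Let $\{L_k\}$ be a twist family with wrapping number $m$ and top annular grading $\nu$.
\begin{enumerate}
\item There are integers $w_\pm$ such that $w_{Kh}(L_k;\F)=\rho(\nu)|k|+w_\pm$ whenever $\pm k$ is sufficiently large.
\item The slope $\rho(\nu)$ is zero if and only if $m\leq2$.
\item If $m\geq3$, then there is a real number $k_0$ such that
$$w_{Kh}(L_k;\F)\geq\rho(\nu)\,|k-k_0|-m^3/16$$
for all but at most $m$ values of $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $m=0$ the family is constant. Statement (2) follows from Proposition \ref{wrap}. For $m=1,2$, statement (1) is immediate from Theorem \ref{trop}.

Let $m\geq3$, so that $\nu\geq3$. By Proposition \ref{top}, Corollary \ref{bottom} and Theorem \ref{trop}(3), the largest slope in each of $U^+$ and $U^-$ is $c_\nu$ and the smallest is $c_\epsilon$. The functions $t^\pm$ are eventually constant in each direction, and $c_\nu-c_\epsilon=2\rho(\nu)$. This proves (1).

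For all but at most $m$ values of $k$, Theorem \ref{trop} gives
\begin{align*}
2w_{Kh}(L_k;\F)-2&=U^+(k)-U^-(k)\\
&\geq\max\{a_\nu-b_\epsilon+2\rho(\nu)k,\ a_\epsilon-b_\nu-2\rho(\nu)k\}\\
&=2\rho(\nu)|k-k_0|-\tfrac12(b_\nu-a_\nu)-\tfrac12(b_\epsilon-a_\epsilon),
\end{align*}
where $k_0$ is the point at which the two linear functions agree. By Proposition \ref{top} and Theorem \ref{trop}(3), the width is at least $\rho(\nu)|k-k_0|-(m-1)/2-m^3/48$. Since $(m-1)/2\leq m^3/24$ for $m\geq3$, this proves (3).
\end{proof}

\subsection{Closed braids}

In Murasugi's normal form, a generic $3$-braid is a power of the full twist times an alternating braid. Lowrance \cite{low} computed the width of its closure, and the answer does not depend on the alternating part. Up to a bounded error, the same holds on any number of strands.

\begin{theorem}
\label{braids}
For each $m\geq3$ there is a constant $C_m$ with the following property. Let $\beta$ be a braid word on $m$ strands whose closure is a connected diagram with Turaev surface of genus $g$. Let $L_k$ be the closure of $\beta$ with $k$ full twists added. Then
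$$\bigl|\,w_{Kh}(L_k)-\rho(m)|k|\,\bigr|\leq C_m(g+1)$$
for all $k$. In particular, the error is at most $C_m$ if $\beta$ is alternating.
\end{theorem}
\begin{proof}
By taking mirror images we may assume $k\geq0$. Here $O(1)$ denotes a quantity bounded in terms of $m$ alone. Let $\delta^-$ and $\delta^+$ be the outer terms of \eqref{tree} for $D_0=\cl(\beta)$, so that $\delta^+-\delta^-=2g+2$.

Some $l$ with $0\leq l\leq m$ is not exceptional in Theorem \ref{trop}. The bounds \eqref{tree} for $D_l$ differ from $\delta^\pm$ by $O(1)$. Hence, over $\Z$ and over $\F$,
\begin{equation}
\label{ab}
a_i\leq\delta^++O(1)\quad\text{and}\quad b_i\geq\delta^--O(1)\quad\text{for all }i.
\end{equation}
Theorem \ref{trop}(1) now gives $w_{Kh}(L_k)\leq\rho(m)k+g+O(1)$.

For the lower bound, work over $\F$. Since $\nu=m$, Proposition \ref{top} and \eqref{ab} give $a_m\geq\delta^--O(1)$. Also $c_m-c_i\geq2$ for $i<m$. So once $k\geq g+O(1)$, Theorem \ref{trop}(2) applies and gives $\dmax(D_k)\geq\delta^-+c_mk-O(1)$. Corollary \ref{bottom} and \eqref{tree} give $\dmin(D_k)\leq\delta^++c_\epsilon k+O(1)$. By \eqref{compare}, $w_{Kh}(L_k)\geq\rho(m)k-g-O(1)$ for these $k$. For the remaining $k$, the required lower bound is trivial if $C_m$ is large enough.
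\end{proof}

\section{Applications to Turaev genus and odd Khovanov homology}
\label{apps}

The following theorem is a converse to the twisting theorem of \cite{low}. Two-strand twisting is the only kind that produces infinite families of bounded width.

\begin{theorem}
\label{converse}
Let $\{L_k\}$ be a twist family with wrapping number $m$. Let $I$ be the Khovanov width, the odd Khovanov width, or the Turaev genus.
\begin{enumerate}
\item If $m\leq2$, then $I(L_k)$ is bounded.
\item If $m\geq3$, then for each $w\geq0$ there are at most $2w+m^3$ values of $k$ with $I(L_k)\leq w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lengthening a two-strand twist region does not change the genus of the Turaev surface \cite{low}. Together with \eqref{compare}, this proves (1).

Suppose $m\geq3$ and $I(L_k)\leq w$. By \eqref{tree} and \eqref{compare}, $w_{Kh}(L_k;\F)\leq w+2$. Since $\rho(\nu)\geq1$, Theorem \ref{main}(3) shows that either $k$ is one of $m$ exceptions or $|k-k_0|\leq w+2+m^3/16$. The number of such $k$ is at most $2w+5+m+m^3/8\leq2w+m^3$.
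\end{proof}

For closed $3$-braids, the two widths agree and determine the Turaev genus up to a bounded error \cite{low}. A similar statement holds in every twist family on at most five strands.

\begin{corollary}
\label{five}
If $m\leq5$, then each of $w_{Kh}(L_k)$, $w_{Kh_{\text{odd}}}(L_k)$ and $g_T(L_k)$ equals $\rho(m)|k|+O(1)$, where the implied constant depends on the family.
\end{corollary}
\begin{proof}
For $m\leq2$ this is Theorem \ref{converse}(1). Let $3\leq m\leq5$. Then $\nu=m$ by Proposition \ref{wrap}, so the lower bounds follow from Theorem \ref{main} and \eqref{compare}.

There are braid words for the $k$th power of the full twist whose closures have Turaev surfaces of genus $\rho(m)|k|+O(1)$. See \cite{low} for $m=3$ and \cite{jlpz} for $m=4,5$. Inserting the fixed tangle $T$ changes $c$, $s_0$ and $s_1$ by bounded amounts. So $g_T(L_k)\leq\rho(m)|k|+O(1)$, and \eqref{compare} completes the proof.
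\end{proof}

\begin{remark}
We do not prove that $\nu=m$ in general. That is the categorified wrapping conjecture over $\F$; see Martin \cite{mar}. By Theorem \ref{main}, for $m\geq3$ it is equivalent to the statement that $w_{Kh}(L_k;\F)$ grows at the rate $\rho(m)$. The analogous conjecture for the Kauffman bracket is false \cite{ren2}. Over $\Z$, Theorem \ref{trop} and \eqref{compare} show that the width is eventually linear in each direction with slope between $\rho(\nu)$ and $\rho(m)$. We have determined that slope only when $\nu=m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aps} M. Asaeda, J. Przytycki, and A. Sikora. {\it Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}. Algebr. Geom. Topol. {\bf 4} (2004) 1177--1210.

\bibitem{aza} S. Azarpendar. {\it Twisting, stabilization and bordered Floer homology}. arXiv:2507.15144.

\bibitem{bflz} S. Baader, P. Feller, L. Lewark, and R. Zentner. {\it Khovanov width and dealternation number of positive braid links}. Math. Res. Lett. {\bf 26} (2019).

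\bibitem{bal} W. Ballinger. {\it Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}. arXiv:2004.10807.

\bibitem{bn} D. Bar-Natan. {\it Khovanov's homology for tangles and cobordisms}. Geom. Topol. {\bf 9} (2005) 1443--1499.

\bibitem{ck} A. Champanerkar and I. Kofman. {\it Spanning trees and Khovanov homology}. Proc. Amer. Math. Soc. {\bf 137} (2009).

\bibitem{ch} B. Cooper and M. Hogancamp. {\it An exceptional collection for Khovanov homology}. Algebr. Geom. Topol. {\bf 15} (2015).

\bibitem{eh} B. Elias and M. Hogancamp. {\it Categorical diagonalization of full twists}. arXiv:1801.00191.

\bibitem{fjr} S. Friedl, A. Juh\'asz, and J. Rasmussen. {\it The decategorification of sutured Floer homology}. J. Topol. {\bf 4} (2011) 431--478.

\bibitem{gow} E. Gorsky and P. Wedrich. {\it Evaluations of annular Khovanov--Rozansky homology}. Math. Z. {\bf 303} (2023).

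\bibitem{glw} J. E. Grigsby, A. Licata, and S. Wehrli. {\it Annular Khovanov homology and knotted Schur--Weyl representations}. Compos. Math. {\bf 154} (2018).

\bibitem{gw} J. E. Grigsby and S. Wehrli. {\it Khovanov homology, sutured Floer homology, and annular links}. Algebr. Geom. Topol. {\bf 10} (2010). arXiv:0907.4375.

\bibitem{jac} M. Jacobsson. {\it An invariant of link cobordisms from Khovanov homology}. Algebr. Geom. Topol. {\bf 4} (2004) 1211--1251.

\bibitem{jlpz} K. Jin, A. Lowrance, E. Polston, and Y. Zheng. {\it On the Turaev genus of torus knots}. arXiv:1703.02506.

\bibitem{juh} A. Juh\'asz. {\it Holomorphic discs and sutured manifolds}. Algebr. Geom. Topol. {\bf 6} (2006) 1429--1457.

\bibitem{kho} M. Khovanov. {\it A categorification of the Jones polynomial}. Duke Math. J. {\bf 101} (2000) 359--426.

\bibitem{kr} M. Khovanov and L. Rozansky. {\it Matrix factorizations and link homology}. Fund. Math. {\bf 199} (2008) 1--91.

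\bibitem{kot} A. Kotzig. {\it Eulerian lines in finite $4$-valent graphs and their transformations}. Theory of Graphs (Tihany, 1966), Academic Press, 1968.

\bibitem{low} A. Lowrance. {\it The Khovanov width of twisted links and closed $3$-braids}. arXiv:0901.2196.

\bibitem{mar} G. Martin. {\it Annular Khovanov homology and meridional disks}. arXiv:2103.01269.

\bibitem{msy} W. Meeks, L. Simon, and S.-T. Yau. {\it Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}. Ann. of Math. {\bf 116} (1982) 621--659.

\bibitem{ors} P. Ozsv\'ath, J. Rasmussen, and Z. Szab\'o. {\it Odd Khovanov homology}. Algebr. Geom. Topol. {\bf 13} (2013) 1465--1488.

\bibitem{ren} Q. Ren. {\it Lee filtration structure of torus links}. Geom. Topol. {\bf 29} (2025). arXiv:2305.16089.

\bibitem{ren2} Q. Ren. {\it A counterexample to the wrapping number conjecture}. arXiv:2609.11084.

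\bibitem{rob} L. Roberts. {\it On knot Floer homology in double branched covers}. Geom. Topol. {\bf 17} (2013) 413--467.

\bibitem{roz} L. Rozansky. {\it An infinite torus braid yields a categorified Jones--Wenzl projector}. Fund. Math. {\bf 225} (2014).

\bibitem{stos} M. Sto\v{s}i\'c. {\it Khovanov homology of torus links}. Topology Appl. {\bf 156} (2009) 533--541.

\bibitem{tag} K. Tagami. {\it The behavior of the maximal degree of the Khovanov homology under twisting}. arXiv:1202.5396.

\bibitem{wat} L. Watson. {\it Surgery obstructions from Khovanov homology}. Selecta Math. {\bf 18} (2012).

\bibitem{weh} S. Wehrli. {\it A spanning tree model for Khovanov homology}. J. Knot Theory Ramifications {\bf 17} (2008).

\bibitem{xz} Y. Xie and B. Zhang. {\it Instanton Floer homology for sutured manifolds with tangles}. arXiv:1907.00547.

\end{thebibliography}
\end{document}
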